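\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\rc}{\mathfrak{rc}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\fr}{\mathfrak{fr}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\Skew}{\mathrm{Skew}}
\newcommand{\Vep}{\mathrm{Vep}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bF}{\overline{F}}

\title{A commutator proof of the polylogarithmic characterizations of the
double shuffle and reduced coaction Lie algebras}
\author{Claude}
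\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Howarth and Ren characterized the double shuffle Lie algebra $\dmr_0$ and the
reduced coaction Lie algebra $\rc_0$ by the vanishing of two-variable
polylogarithms on the defect of the pentagon equation. We derive both
characterizations from one identity, obtained by commuting the defect with the
generator $x_{23}$. The identity involves two operators that insert a letter
into a word, and both the stuffle coproduct and the reduced coaction can be
read off from them. Neither the stuffle formula for two-variable
polylogarithms nor the theory of Fox pairings is needed.

We also give short proofs of the two remaining theorems of Howarth and Ren,
which compare $\dmr_0$, $\rc_0$ and the Kashiwara--Vergne Lie algebra $\krv_2$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Three Lie algebras and the pentagon defect}

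Racinet's Lie algebra $\dmr_0$ \cite{Ra} is the linearized form of the
regularized double shuffle relations between multiple zeta values. Furusho
\cite{Fu} proved that these relations follow from Drinfeld's pentagon equation
\cite{Dr}, by pairing that equation with polylogarithms in two variables. The
Lie algebra $\krv_2$ of Alekseev and Torossian \cite{AT} describes the
symmetries of the Kashiwara--Vergne problem, and $\dmr_0$ embeds into it
\cite{S1,S2,EF2}. The Lie algebra $\rc_0$ originates in a refinement of the
Turaev cobracket \cite{ANR,Re1}.

Howarth and Ren \cite{HR} determined how much of the pentagon equation is
retained by $\dmr_0$ and by $\rc_0$: each is cut out by an explicit family of
polylogarithms evaluated on the defect of the equation. This note gives a
simpler proof of their result.

\subsection{Earlier proofs}

The proof in \cite{HR} treats the two Lie algebras by different methods. For
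$\dmr_0$ it combines the two-variable stuffle formula, five evaluation formulas
for polylogarithms, and an induction on depth. For $\rc_0$ it maps two
subalgebras of the braid algebra to the square-zero extension defined by a Fox
pairing, and computes five coface maps in each, following \cite{ANR}.

Several later papers are closely related. The joint kernel of the formal
polylogarithms is computed in \cite{AHNRS}. Ren \cite{Re2} restates the
characterization of $\dmr_0$ in terms of Brunnian braids, and obtains an
identity between the defect and the stuffle coproduct; his proof builds on the
polylogarithm calculus of \cite{Fu,HR}. Markarian \cite{Ma} gives a geometric
characterization by means of multiplicative convolution. Kawamura and Maesaka
\cite{KM} use Ecalle's flexion theory to show that the double shuffle relations
with one factor of depth one are equivalent to the Kashiwara--Vergne equations.

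\subsection{The idea of the proof}

The defect $\alpha$ lies in the free Lie algebra on $x_{12},x_{23},x_{24}$,
where the polylogarithms are coefficients of words. Its most complicated term
is $\psi(x_{45},x_{51})$. Since $x_{23}$ commutes with both arguments, this
term disappears from $[x_{23},\alpha]$. What remains is given by the two
insertion rules of Lemma~\ref{lem:rules}. Iterating the rules produces the
stuffle coproduct (Section~\ref{sec:dmr}). Truncating them at two occurrences
of $x_{23}$ produces the reduced coaction (Section~\ref{sec:rc}).

\subsection{Main results}

We keep the conventions of \cite{HR}. Let $k$ be a field of characteristic
zero, $A=k\langle\!\langle x_0,x_1\rangle\!\rangle$, and $\fr\subset A$ the
space of Lie series. Write $c_w(f)$ for the coefficient of a word $w$ in $f$.
The operator $d_i^R$ deletes an initial $x_i$ and kills all other words;
$d_i^L$ does the same with a final $x_i$. Put $x_\infty=-x_0-x_1$.
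\emph{Throughout, $\psi$ is a Lie series without linear terms.} We say that
\[
\psi\in\Skew \ \text{ if }\ \psi(x_1,x_0)=-\psi(x_0,x_1),\qquad
\psi\in\Vep \ \text{ if }\
[x_0,\psi(x_\infty,x_0)]+[x_1,\psi(x_\infty,x_1)]=0.
\]
The Ihara bracket is
$\{\psi_1,\psi_2\}=d_{\psi_2}\psi_1-d_{\psi_1}\psi_2-[\psi_1,\psi_2]$, where
$d_\psi$ is the derivation $x_0\mapsto0$, $x_1\mapsto[x_1,\psi]$.

Give $W=k\langle y_1,y_2,\dots\rangle$ the multiplicative coproduct
$\Delta_*y_m=\sum_{i+j=m}y_i\otimes y_j$, with $y_0=1$, and complete it by
weight when necessary. Let $\pi\colon A\to W$ kill the words ending in $x_0$
and send $x_0^{m_1-1}x_1\cdots x_0^{m_s-1}x_1$ to $(-1)^sy_{m_1}\cdots y_{m_s}$.
Then $\dmr_0$ consists of the $\psi$ with $c_{x_0x_1}(\psi)=0$ for which
\[
\psi_*=\pi(\psi)+\sum_{n\ge1}\frac{(-1)^n}{n}\,c_{x_0^{n-1}x_1}(\psi)\,y_1^n
\]
is primitive. The pentagon defect of $\psi$ is
\[
\alpha=\psi_{451}+\psi_{123}-\psi_{432}-\psi_{215}-\psi_{543},
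\qquad \psi_{ijl}=\psi(x_{ij},x_{jl}).
\]
It lies in the sphere braid Lie algebra $\p_5$, which is recalled in
Section~\ref{sec:prelim} together with the functionals $l^{y,x}_{\ba,\bb}$ and
$l^{x,y}_{\ba,\bb}$. Indices are nonempty tuples of positive integers unless
stated otherwise. We call $(\ba,\bb)$ \emph{trivial} if all its entries are $1$.

\begin{main}\label{A}
Suppose that $c_{x_0x_1}(\psi)=0$. Then $\psi\in\dmr_0$ if and only if
$l^{y,x}_{\ba,\bb}(\alpha)=0$ for every nontrivial $(\ba,\bb)$.
\end{main}

A bilinear operation on the span of $x_0,x_1$, with values in that span,
defines a \emph{contraction} of $A$: in each word, replace two adjacent letters
by their product, and sum over all positions. The reduced coaction $\mu$ is the
contraction for $x_i\odot x_j=\delta_{ij}x_i$. Set
\[
r(x)=\sum_{m\ge1}c_{x_0^mx_1}(\psi)\,x^m,\qquad
E(\psi)=\mu(\psi)+d_0^L\psi+d_1^R\psi+r(x_1)-r(-x_0).
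\]
Then $\rc_0$ consists of the $\psi\in\Skew$ with $c_{x_0x_1}(\psi)=0$ and
$E(\psi)=0$.

\begin{main}\label{B}
Let $\psi\in\Skew$ with $c_{x_0x_1}(\psi)=0$, and put
$\eta=\psi(x_\infty,x_1)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\psi\in\rc_0$;
\item $l^{y,x}_{\ba,(b)}(\alpha)=0$ for all $\ba$ and all $b\ge1$;
\item $l^{x,y}_{\ba,(b)}(\alpha)=0$ for all $\ba$ and all $b\ge1$;
\item $\mu(\eta)+d_1^R\eta=(d_1^R\eta)(x_0+x_1,0)-(d_1^R\eta)(x_1,0)$.
\end{enumerate}
\end{main}

Theorems~\ref{A} and~\ref{B} form the main result of \cite{HR}. We also prove
the other two theorems of that paper.

\begin{main}\label{C}
An element $\psi\in\Skew$ lies in $\dmr_0$ if and only if it lies in $\rc_0$
and, for every nontrivial $(\ba,\bb)$ with $\bb=(b_1,\dots,b_t)$,
\begin{equation}\label{eq:shift}
l^{y,x}_{\ba,\bb}(\psi_{451}+\psi_{123})
=l^{y,x}_{(\ba,b_1),(b_2,\dots,b_t)}(\psi_{451}+\psi_{123}).
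\end{equation}
\end{main}

\begin{main}\label{D}
The spaces $\dmr_0\cap\Skew$ and $\rc_0$, and their intersections with $\Vep$,
are Lie algebras for the Ihara bracket. The maps
\begin{align*}
L&\colon\dmr_0\cap\Skew\to\rc_0, & \psi&\mapsto\psi,\\
L_1&\colon\rc_0\cap\Vep\to\krv_2, &
\psi&\mapsto\bigl(-\psi(x_\infty,x_0),-\psi(x_\infty,x_1)\bigr)
\end{align*}
are injective morphisms of Lie algebras.
\end{main}

Apart from the existence of the formal polylogarithms and standard facts on free
Lie algebras, the proofs of Theorems~\ref{A}--\ref{C} quote only that
$x_{12},x_{23},x_{24}$ generate a free Lie algebra. Theorem~\ref{D} also uses
that $\dmr_0$ and $\krv_2$ are closed under their brackets \cite{Ra,AT}.

Several ingredients have earlier sources. The description of polylogarithms as
coefficients, and the ideal that we factor out, appear in \cite{HR,AHNRS}.
Deligne and Terasoma \cite{DT} discovered that $\Delta_*$ can be extracted from
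an action of five-strand braids, and Enriquez and Furusho \cite{EF1} made this
explicit with $3\times3$ matrices. Lemma~\ref{lem:stuffle} is a version in terms
of words, and was suggested by their construction.
Lemma~\ref{lem:corr} is a standard fact about regularization
(compare \cite{Ra,IKZ}). That $\mu$ occurs in a truncation of the pentagon
equation is known from \cite{ANR,Ku}. Proposition~\ref{prop:krv} is a
Lie-algebraic counterpart of the theorem of \cite{KM}, and is close to results
of \cite{Ku,S1,Re3}. Our contribution is the argument: the passage to
$[x_{23},\alpha]$, and the direct calculations that it allows.

\section{Notation and preliminaries}\label{sec:prelim}

All the conditions above are linear and graded. In the proofs we therefore take
$\psi$ homogeneous of degree $n\ge2$, and put $c=c_{x_0^{n-1}x_1}(\psi)$, so that
$r(x)=cx^{n-1}$. Let $\theta$ be the involution $x_0\mapsto x_\infty$,
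$x_1\mapsto x_1$ of $A$, and put $\eta=\theta\psi$. The part of $\psi$ linear in
$x_1$ is $c\,\ad_{x_0}^{n-1}x_1$, whence
\begin{equation}\label{eq:r}
(d_1^R\psi)(x,0)=r(-x),\qquad (d_1^R\eta)(x,0)=r(x).
\end{equation}

\begin{lemma}\label{lem:lie}
Let $f$ be a Lie polynomial of degree $n\ge2$ in letters $X,Y,\dots$, and let
$\partial$ be the derivation sending $X$ to $1$ and the other letters to $0$.
\begin{enumerate}[(a)]
\item The value of $f$ is unchanged if one adds to an argument an element
commuting with all the arguments. In particular $\partial f=0$.
\item If $X^iYf_i$ is the part of $f$ made of words beginning with $X^iY$, then
$f_i=(-\partial)^if_0/i!$. The mirror statement holds for words ending in $YX^i$.
\item Reversing all words multiplies $f$ by $(-1)^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) are clear on iterated brackets. For (b), the words beginning
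with $X^iY$ in $\partial f=0$ give $(i+1)f_{i+1}+\partial f_i=0$.
\end{proof}

On $A$, the symbol $\partial$ denotes the derivation $x_0\mapsto1$, $x_1\mapsto0$.

\subsection{The braid Lie algebra}

The Lie algebra $\p_5$ has generators $x_{ij}=x_{ji}$ for $1\le i\ne j\le5$, and
relations $\sum_{j\ne i}x_{ij}=0$ and $[x_{ij},x_{lm}]=0$ for distinct $i,j,l,m$.
They imply $[x_{ij},x_{il}+x_{jl}]=0$ and $x_{51}=x_{23}+x_{24}+x_{34}$. The
elements
\[
X=x_{12},\qquad Y=x_{23},\qquad Z=x_{24}
\]
freely generate a Lie subalgebra, the kernel of the map forgetting the second
strand (see \cite[\S5.1]{EF1}). Thus $F=k\langle X,Y,Z\rangle$ is a subalgebra of
$U\p_5$. The relations give
\begin{equation}\label{eq:ad}
\begin{aligned}
\ad x_{45}&\colon& X&\mapsto0,& Y&\mapsto0,& Z&\mapsto[X+Y,Z],\\
\ad x_{34}&\colon& X&\mapsto0,& Y&\mapsto[Y,Z],& Z&\mapsto-[Y,Z].
\end{aligned}
\end{equation}

\subsection{Polylogarithms as coefficients}

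For $\ba=(a_1,\dots,a_s)$ and $\bb=(b_1,\dots,b_t)$, consider
\[
\Li_{\ba,\bb}(y,x)=\sum_{0<m_1<\dots<m_s<n_1<\dots<n_t}
\frac{y^{m_s}x^{n_t}}{m_1^{a_1}\cdots m_s^{a_s}\,n_1^{b_1}\cdots n_t^{b_t}}.
\]
For empty indices we set $\Li_{\ba,\emptyset}(y,x)=\Li_\ba(xy)$,
$\Li_{\emptyset,\bb}(y,x)=\Li_\bb(x)$ and $\Li_{\emptyset,\emptyset}=1$, where
$\Li_\ba$ is the usual one-variable polylogarithm. The forms
\[
\omega_{12}=\frac{dx}{x},\quad\omega_{23}=\frac{dx}{x-1},\quad
\omega_{24}=\frac{d(xy)}{xy-1},\quad\omega_{34}=\frac{dy}{y-1},\quad
\omega_{45}=\frac{dy}{y}
\]
are dual to the basis $x_{12},x_{23},x_{24},x_{34},x_{45}$ of the degree one part
of $\p_5$. The bar construction \cite{Br,Fu} attaches to each of these functions
$G$ a functional $l_G$ on $U\p_5$, characterized as follows. The functional
$l_1$ is the counit. For a nonconstant polylogarithm $G$ one has $l_G(1)=0$, and
\[
l_G(x_{ij}u)=l_{G_{ij}}(u)\qquad\text{when}\quad dG=\sum\omega_{ij}G_{ij}.
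\]
Taking $G=\Li_{\ba,\bb}(y,x)$ defines $l^{y,x}_{\ba,\bb}$, and exchanging $x$ with
$y$ defines $l^{x,y}_{\ba,\bb}$. This exchange is dual to the relabelling
$\tau=(15)(24)$, so
\begin{equation}\label{eq:tau}
l^{x,y}_{\ba,\bb}=l^{y,x}_{\ba,\bb}\circ\tau.
\end{equation}

\begin{lemma}\label{lem:words}
Let $\ba$ be nonempty and $\bb$ possibly empty. The restriction of
$l^{y,x}_{\ba,\bb}$ to $F$ is $(-1)^{s+t}$ times the coefficient of
\[
w_{\ba,\bb}=X^{b_t-1}Y\cdots X^{b_1-1}Y\,X^{a_s-1}Z\cdots X^{a_1-1}Z.
\]
Moreover, $l^{y,x}_{\ba,\bb}$ vanishes on all words in $x_{34},x_{45}$.
\end{lemma}

\begin{proof}
Let $\ba^-$ be $\ba$ with its last entry lowered by $1$, and let $\ba'$ be $\ba$
with its last entry removed. Differentiating the series, with arguments $(y,x)$
understood, gives
\begin{align*}
d\Li_{\ba,\bb}&=
\begin{cases}\omega_{12}\Li_{\ba,\bb^-}&(b_t>1)\\
-\omega_{23}\Li_{\ba,\bb'}&(b_t=1)\end{cases}
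\ +\
\begin{cases}\omega_{45}\Li_{\ba^-,\bb}&(a_s>1)\\
-\omega_{34}\Li_{\ba',\bb}
+(\omega_{34}-\omega_{45})\Li_{(\ba',b_1),(b_2,\dots,b_t)}&(a_s=1),\end{cases}\\
d\Li_{\ba,\emptyset}&=
\begin{cases}(\omega_{12}+\omega_{45})\Li_{\ba^-,\emptyset}&(a_s>1)\\
-\omega_{24}\Li_{\ba',\emptyset}&(a_s=1).\end{cases}
\end{align*}
Also, $d\Li_{\emptyset,\bb}$ involves only $\omega_{12}$ and $\omega_{23}$. The
terms in $\omega_{12},\omega_{23},\omega_{24}$ spell out $w_{\ba,\bb}$ from left
to right. The coefficients of $\omega_{34}$ and $\omega_{45}$ are combinations of
nonconstant polylogarithms of the same family, so the second claim follows by
induction on the length of the word.
\end{proof}

\section{The commutator of the defect with $x_{23}$}\label{sec:comm}

Define two operators on $F$ by
\[
D_0f=[x_{45},f]+fX,\qquad D_1f=[x_{34},f].
\]
Both commute with right multiplication by $X$. By \eqref{eq:ad}, both preserve
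the ideals $(Y)$ and $(Z)$ and their product $(Z)(Y)$. Hence they act on
\[
\bF=F/(Z)(Y),
\]
which has as a basis the words in which no $Z$ precedes a $Y$. For a word $v$ in
$X,Z$, let $v^\sharp$ be the result of inserting a $Y$ just before the first $Z$.
If $v$ contains no $Z$, put $v^\sharp=0$.

\begin{lemma}\label{lem:rules}
Let $p$ be a word in $X,Y$ ending in $Y$, and let $v$ be a word in $X,Z$. In $\bF$,
\[
D_0(pv)=pXv+pv^\sharp,\qquad D_1(pv)=pZv-pv^\sharp.
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:ad} and the equality $[Y,Z]=YZ$ in $\bF$. In $D_1p$ only the last
$Y$ contributes, and in $D_1v$ only the first $Z$. Thus $D_1p=pZ$ and
$D_1v=-v^\sharp$. Similarly, $[x_{45},p]=0$ and $[x_{45},v]=[X,v]+v^\sharp$.
\end{proof}

\begin{proposition}\label{prop:key}
The defect $\alpha$ is a Lie polynomial in $X,Y,Z$, and each of its words contains
both $Y$ and $Z$. In $\bF$,
\begin{equation}\label{eq:key}
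Y\alpha=Y\kappa+\psi(D_0,D_1)Y,\qquad\text{where}\quad
\kappa=\psi(X,Y)-\psi(X,Y+Z)-\eta(Z,Y).
\end{equation}
\end{proposition}

\begin{proof}
We have $x_{51}=x_{34}+Y+Z$. Here $x_{34}$ commutes with $X$ and $Y+Z$, while
$x_{51}$ commutes with $Y$ and $Z$. Lemma~\ref{lem:lie}(a) therefore gives
$\psi_{215}=\psi(X,Y+Z)$ and $\psi_{432}=\psi(-Y-Z,Y)=\eta(Z,Y)$. Hence
\[
\alpha=\kappa+\psi(x_{45},x_{34}+Y+Z)-\psi(x_{45},x_{34}),
\]
which is a Lie polynomial in $X,Y,Z$ by \eqref{eq:ad}. Now $Y$ commutes with
$x_{45}$ and $x_{51}$, and so with the middle term. It follows that
\begin{equation}\label{eq:comm}
[Y,\alpha]=[Y,\kappa]+\psi(\ad x_{45},\ad x_{34})Y .
\end{equation}
By Lemma~\ref{lem:lie}(a) again, the last term equals $\psi(D_0,D_1)Y$.

Both $\kappa$ and the last term of \eqref{eq:comm} vanish at $Z=0$. So
$\alpha|_{Z=0}$ is a Lie polynomial of degree at least $2$ commuting with $Y$, and
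is therefore zero. Consequently $\alpha Y=\kappa Y=0$ in $\bF$, and
\eqref{eq:comm} becomes \eqref{eq:key}.

Finally, keep only the words of \eqref{eq:key} with a single $Y$. By
Lemma~\ref{lem:rules}, the last term contributes $Y\psi(X,Z)$. Since
$\kappa|_{Y=0}=-\psi(X,Z)$, we obtain $\alpha|_{Y=0}=0$.
\end{proof}

\section{The double shuffle relations}\label{sec:dmr}

Put $\phi=\pi(\psi)$ and $\delta\phi=\Delta_*\phi-\phi\otimes1-1\otimes\phi$. Let
$P_0=Q_0=1$, and for $i\ge1$ let $P_i=(X+Y)^{i-1}Y$ and $Q_i=-ZX^{i-1}$. Define
$\iota\colon W\otimes W\to\bF$ by
\[
\iota(y_{i_1}\cdots y_{i_s}\otimes y_{j_1}\cdots y_{j_t})
=Y\,P_{i_s}\cdots P_{i_1}\,Q_{j_1}\cdots Q_{j_t}\,Z .
\]
Each of the families $(P_i)_{i\ge1}$ and $(Q_j)_{j\ge1}$ generates a free algebra,
and every word on the right splits uniquely after its last $Y$. Hence $\iota$ is
injective.

\begin{lemma}\label{lem:stuffle}
For $m\ge1$ and $\xi\in W\otimes W$, one has
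$-D_1D_0^{m-1}\iota(\xi)=\iota\bigl(\Delta_*(y_m)\,\xi\bigr)$.
\end{lemma}

\begin{proof}
Let $p$ be a word in $X,Y$ ending in $Y$, and $q$ a word in $X,Z$ beginning with
$Z$. Lemma~\ref{lem:rules} gives $D_0^{m-1}(pq)=p(X+Y)^{m-1}q$. Sorting words by
their last $Y$, we have $(X+Y)^{m-1}=\sum_{i=0}^{m-1}P_iX^{m-1-i}$. Therefore
\[
-D_1D_0^{m-1}(pq)=-\sum_{i=0}^{m-1}pP_iZX^{m-1-i}q+p(X+Y)^{m-1}Yq
=\sum_{i+j=m}pP_iQ_jq.\qedhere
\]
\end{proof}

\begin{example}
The rules give $D_1Y=YZ=\iota(1\otimes1)$, then $D_0(YZ)=YXZ+Y^2Z$, and then
$-D_1D_0(YZ)=Y(XY+Y^2-YZ-ZX)Z=\iota(y_2\otimes1+y_1\otimes y_1+1\otimes y_2)$.
\end{example}

The next lemma accounts for the correction term in $\psi_*$.

\begin{lemma}\label{lem:corr}
The element $\psi_*$ is primitive if and only if
$\delta\phi\in k[y_1]\otimes k[y_1]$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, use the Hopf algebra retraction
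$\chi\colon W\to k[y_1]$ given by $y_m\mapsto y_1^m/m!$. The hypothesis gives
$\delta\phi=(\chi\otimes\chi)\delta\phi=\delta(\chi\phi)$. Thus
$\xi=\phi+\lambda y_1^n$ is primitive for some $\lambda\in k$.

It remains to find $\lambda$. Over an extension of $k$, write
$1+z^n=\prod_{i=1}^n(1+t_iz)$, so that $t_i^n=(-1)^{n-1}$. The character of $W$
sending the group-like series $\sum_{m\ge0}y_mz^m$ to $1+t_iz$ takes the value
$\lambda t_i^n$ on $\xi$, because $\phi$ has no term in $y_1^n$. The convolution of
these $n$ characters sends the series to $1+z^n$, so its value on $\xi$ is
$c_{y_n}(\xi)=-c$. Values on a primitive element add under convolution. Hence
$-c=(-1)^{n-1}n\lambda$, that is, $\xi=\psi_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We apply $D_1$ to \eqref{eq:key} and work modulo $\bF X$. Since $D_0Y=YX$, the
words of $\psi$ ending in $x_0$ do not contribute to $\psi(D_0,D_1)Y$. For a word
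$w=x_0^{m_1-1}x_1\cdots x_0^{m_s-1}x_1$, Lemma~\ref{lem:stuffle} gives
\[
D_1\,w(D_0,D_1)Y=(D_1D_0^{m_1-1})\cdots(D_1D_0^{m_s-1})(YZ)
=\iota(\Delta_*\pi(w)).
\]
Next, $D_1(Y\kappa)=YZ\kappa+YD_1\kappa$. Here
$YZ\kappa=-YZ\psi(X,Z)\equiv-\iota(1\otimes\phi)$, and $D_1\psi(X,Y+Z)=0$ by
\eqref{eq:ad}. Altogether,
\begin{equation}\label{eq:stuffle}
D_1(Y\alpha)\equiv\iota(\delta\phi)+\iota(\phi\otimes1)
+YD_1\psi(X,Y)-YD_1\eta(Z,Y)\pmod{\bF X}.
\end{equation}

Let $\Pi$ be the projection of $\bF$ that keeps the words which end in $Z$, contain
$X$, and contain at least two letters $Z$. It kills the last three terms of
\eqref{eq:stuffle}: two of them have a single $Z$, and the third has no $X$. Let
$\alpha'$ be the part of $\alpha\in\bF$ made of words that contain $X$ and end in
$Z$. By Proposition~\ref{prop:key}, every other word of $\alpha\in\bF$ ends in $X$
or has no $X$, and $D_1$ preserves these two properties. Hence
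\begin{equation}\label{eq:Pi}
\Pi D_1(Y\alpha')=\Pi\,\iota(\delta\phi).
\end{equation}

The left side of \eqref{eq:Pi} vanishes exactly when $\alpha'=0$. Indeed, suppose
that $\alpha'\ne0$, and let $d\ge1$ be its highest degree in $Z$. By
Lemma~\ref{lem:rules}, the part of $D_1(Y\alpha')$ of degree $d+1$ in $Z$ comes
from the degree $d$ part of $Y\alpha'$ by the injective substitution
$pv\mapsto pZv$. It is therefore nonzero, and $\Pi$ fixes it. The words of
$\alpha'$ are the $w_{\ba,\bb}$ with $(\ba,\bb)$ nontrivial. So, by
Lemma~\ref{lem:words}, $\alpha'=0$ is the vanishing condition of the theorem.

All words of $\iota(\delta\phi)$ end in $Z$ and have at least two letters $Z$. Thus
the right side of \eqref{eq:Pi} vanishes exactly when $\iota(\delta\phi)$ is a
combination of the words $Y^{i+1}Z^{j+1}=\pm\iota(y_1^i\otimes y_1^j)$. As $\iota$
is injective, this means that $\delta\phi\in k[y_1]\otimes k[y_1]$.
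Lemma~\ref{lem:corr} completes the proof.
\end{proof}

\section{The reduced coaction equation}\label{sec:rc}

Let $\nu$ be the contraction for the operation $x_0x_1\mapsto x_1$,
$x_1x_1\mapsto-x_1$, with the other two products zero. The contraction $\mu+\nu$
deletes a non-final $x_0$ in all possible ways, so $\mu+\nu=\partial-d_0^L$. Since
$\partial\psi=0$,
\begin{equation}\label{eq:E}
E(\psi)=d_1^R\psi-\nu(\psi)+r(x_1)-r(-x_0).
\end{equation}

\begin{proposition}\label{prop:T}
Let $YT$, with $T\in k\langle X,Z\rangle$, be the part of $\alpha$ made of the words
whose only $Y$ is the first letter. Then $T=-E(\psi)(X,Z)$.
\end{proposition}

\begin{proof}
We work with words of $\bF$ beginning with $Y$, and discard all but those of the
forms $Yv$ and $Y^2v$, where $v$ is a word in $X,Z$. The discarded words span a
subspace stable under $D_0$ and $D_1$, since these operators only insert a letter
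to the right of the last $Y$. Put $v^\flat=v$ if $v$ begins with $Z$, and
$v^\flat=0$ otherwise. Lemma~\ref{lem:rules} becomes
\begin{align*}
D_0(Yv)&\equiv YXv+Y^2v^\flat, & D_0(Y^2v)&\equiv Y^2Xv,\\
D_1(Yv)&\equiv YZv-Y^2v^\flat, & D_1(Y^2v)&\equiv Y^2Zv.
\end{align*}
By induction on the length of a word $w$ in $x_0,x_1$, it follows that
\[
w(D_0,D_1)Y\equiv Yw(X,Z)+Y^2\,\nu(w)(X,Z).
\]
Now compare the words $Y^2v$ on the two sides of \eqref{eq:key}, using \eqref{eq:r}
for the first and third terms of $\kappa$. This gives
\[
T=r(-X)-(d_1^R\psi)(X,Z)-r(Z)+\nu(\psi)(X,Z),
\]
which is $-E(\psi)(X,Z)$ by \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We show that (ii) and (iv) are each equivalent to $E(\psi)=0$, for any $\psi$.
Skew symmetry will be used only for (iii).

\emph{Condition (ii).} By Lemma~\ref{lem:lie}(b), the words $X^iYv$ of $\alpha$,
with $v$ a word in $X,Z$, add up to $X^iY(-\partial)^iT/i!$. By
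Lemma~\ref{lem:words}, condition (ii) says that no $\partial^iT$ contains a word
ending in $Z$. This holds if $T=0$. Suppose that $T\ne0$. Every word of $T$ contains
$Z$, so we can write $T=\sum_{j\ge i}T_jX^j$ with $T_j\in k\langle X,Z\rangle Z$ and
$T_i\ne0$. The part of $\partial^iT$ ending in $Z$ is then $i!\,T_i\ne0$. Hence (ii)
is equivalent to $T=0$, and so to $E(\psi)=0$ by Proposition~\ref{prop:T}.

\emph{Condition (iv).} The operator $\theta\mu\theta$ is the contraction for the
operation $(f,g)\mapsto\theta(\theta f\odot\theta g)$. On the pairs $x_0x_0$,
$x_0x_1$, $x_1x_0$, $x_1x_1$ this operation takes the values $-x_0$, $-x_1$, $-x_1$,
$x_1$. It therefore equals $f\odot g-(\partial f)g-f(\partial g)$, and
\[
\theta\mu\theta=\mu-(\partial-d_0^L)-(\partial-d_0^R).
\]
We also have $\theta d_1^R\theta=d_1^R-d_0^R$. Applying the sum of these identities
to $\psi$ gives
\[
\theta\bigl(\mu(\eta)+d_1^R\eta\bigr)=\mu(\psi)+d_0^L\psi+d_1^R\psi .
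\]
By \eqref{eq:r}, $\theta$ sends the right side of (iv) to $r(-x_0)-r(x_1)$. So
$\theta$ transforms (iv) into $E(\psi)=0$.

\emph{Condition (iii).} The relabelling $\tau$ exchanges $\psi_{451}$ with
$\psi_{215}$ and $\psi_{123}$ with $\psi_{543}$. It sends $\psi_{432}$ to
$\psi_{234}$, which is $-\psi_{432}$ for $\psi\in\Skew$. Thus
$\tau\alpha=-\alpha$, and \eqref{eq:tau} shows that (iii) is equivalent to (ii).
\end{proof}

\section{Comparison of $\dmr_0$ and $\rc_0$}\label{sec:compare}

Let $\e$ be the space of Lie series $\psi$ with no terms of degree less than $3$ and
with $E(\psi)=0$. Thus $\rc_0=\e\cap\Skew$.

\begin{proposition}\label{prop:incl}
One has $\dmr_0\subset\e$.
\end{proposition}

\begin{proof}
Let $\psi\in\dmr_0$. By Theorem~\ref{A} and the proof of Theorem~\ref{B}, it suffices
to show that $l^{y,x}_{(1,\dots,1),(1)}(\alpha)=0$. By Proposition~\ref{prop:T}, this
number is, up to sign, the coefficient $c+c_{x_1^{n-1}x_0}(\psi)$ of $x_1^{n-1}$ in
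$E(\psi)$. The coefficient of $y_1\otimes y_1^{n-1}$ in $\Delta_*\psi_*$ is zero, and
it equals
\[
(-1)^nc+(-1)^{n-1}\sum_{i=0}^{n-2}c_{x_1^ix_0x_1^{n-1-i}}(\psi)
=(-1)^n\bigl(c+c_{x_1^{n-1}x_0}(\psi)\bigr),
\]
where the equality uses $\partial\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $(\ba,\bb)$ be nontrivial, with $\bb$ possibly empty. By Lemma~\ref{lem:words},
$l^{y,x}_{\ba,\bb}$ kills $\psi_{543}$ and $\psi_{432}=\eta(Z,Y)$. Its value on
$\psi_{215}=\psi(X,Y+Z)$ depends only on the concatenation of $\ba$ and $\bb$. So
\eqref{eq:shift} is equivalent to the same equation with $\alpha$ in place of
$\psi_{451}+\psi_{123}$.

If $\psi\in\dmr_0\cap\Skew$, then $\psi\in\rc_0$ by Proposition~\ref{prop:incl}. Both
sides of the equation for $\alpha$ vanish by Theorem~\ref{A}; for $t=1$, the right
side vanishes because $\alpha|_{Y=0}=0$. Conversely, the equations with $t\ge2$
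reduce every nontrivial $l^{y,x}_{\ba,\bb}(\alpha)$ to one whose second index has
depth one. For $\psi\in\rc_0$ the latter vanishes by Theorem~\ref{B}, and
Theorem~\ref{A} gives $\psi\in\dmr_0$.
\end{proof}

\section{The map to the Kashiwara--Vergne Lie algebra}\label{sec:kv}

A pair $u=(u_0,u_1)\in\fr\oplus\fr$ defines a derivation
$\rho(u)\colon x_i\mapsto[x_i,u_i]$. Such pairs form a Lie algebra, with
\[
[u,v]_i=\rho(u)v_i-\rho(v)u_i+[u_i,v_i].
\]
A pair is \emph{special} if $[x_0,u_0]+[x_1,u_1]=0$. Write $|\cdot|$ for the
projection to cyclic words, and put $\dv u=|x_0d_0^Ru_0+x_1d_1^Ru_1|$. The Lie
algebra $\krv_2$ consists of the special pairs such that
\[
\dv u=|f(x_0+x_1)-f(x_0)-f(x_1)|\quad\text{for some }f\in k[[x]].
\]
Let $\krv_2^{\ge3}$ be the subalgebra of pairs whose components have no terms of
degree less than $3$.

We need the following parity statement. For $\dmr_0$ it is due to Racinet
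\cite{Ra}, and for $\rc_0$ it appears in \cite{HR}.

\begin{lemma}\label{lem:parity}
If $\psi\in\e$ has even degree $n$, then $c=0$.
\end{lemma}

\begin{proof}
Write $c_w$ for $c_w(\psi)$. The coefficients of $x_0^{n-2}x_1$ and $x_1x_0^{n-2}$ in
\eqref{eq:E} give
\[
c_{x_1x_0^{n-2}x_1}+c_{x_0^{n-2}x_1^2}=c,\qquad
2c_{x_1^2x_0^{n-2}}=c_{x_0x_1x_0^{n-2}}=(n-1)c.
\]
Reversal changes the sign of $\psi$. Hence $c_{x_1x_0^{n-2}x_1}=0$, and
$c_{x_1^2x_0^{n-2}}=-c_{x_0^{n-2}x_1^2}=-c$. It follows that $(n+1)c=0$.
\end{proof}

\begin{proposition}\label{prop:krv}
The map $u\mapsto-\theta u_1$ is a bijection from $\krv_2^{\ge3}$ onto $\e$ which
carries the bracket of $\krv_2$ to the Ihara bracket.
\end{proposition}

\begin{proof}
We work in degree $n\ge3$. A special pair is determined by $u_1$, since the
centralizer of $x_0$ in $\fr$ is $kx_0$. We have seen that $\psi\in\e$ if and only if
$\eta=\theta\psi$ satisfies equation (iv) of Theorem~\ref{B}.

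\emph{Step 1: a special pair $u$ lies in $\krv_2$ if and only if $u_1$ satisfies (iv).}
Let $R$ move the last letter of a word to the front. Specialness says that
$h=x_0u_0+x_1u_1$ is fixed by $R$. Contracting the first two letters of $h$ gives
$g=x_0d_0^Ru_0+x_1d_1^Ru_1$, so contracting the letters in positions $i,i+1$ gives
$R^{i-1}g$. Thus $\mu(h)=\sum_{i=0}^{n-1}R^ig$ is fixed by $R$, and
$|\mu(h)|=n\dv u$. The projection $|\cdot|$ is injective on elements fixed by $R$.
The divergence condition is therefore equivalent to
\[
\mu(h)=\lambda\bigl((x_0+x_1)^n-x_0^n-x_1^n\bigr)\quad\text{for some }\lambda\in k.
\]
Both sides are fixed by $R$ and have no term in $x_0^n$. They are thus equal if and
only if their images under $d_1^R$ are equal, that is,
\begin{equation}\label{eq:kv}
\mu(u_1)+d_1^Ru_1=\lambda\bigl((x_0+x_1)^{n-1}-x_1^{n-1}\bigr).
\end{equation}
Setting $x_1=0$ forces $\lambda x_0^{n-1}=(d_1^Ru_1)(x_0,0)$, so \eqref{eq:kv} is (iv).

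\emph{Step 2: if $\psi\in\e$, then $\eta$ is the second component of a special pair.}
The element $\eta$ satisfies \eqref{eq:kv} with $\lambda=c$. Reversal commutes with
$\mu$ and fixes the right side. By Lemma~\ref{lem:lie}(c), that side therefore also
equals $(-1)^{n-1}(\mu(\eta)+d_1^L\eta)$. Since it vanishes for even $n$ by
Lemma~\ref{lem:parity}, we get $d_1^L\eta=d_1^R\eta$ for every $n$.

The rest of this step is a criterion of Schneps \cite[Theorem~2.1]{S1}, for which we
give a proof. By Lemma~\ref{lem:lie}(b),
$\eta=\sum_ix_0^ix_1\eta_i=\sum_i\eta_ix_1x_0^i$ with the same coefficients
$\eta_i$. Hence
\[
[x_1,\eta]=\sum_i[x_1\eta_ix_1,x_0^i]\in[x_0,A],
\]
and $[x_0,\xi]+[x_1,\eta]=0$ for some $\xi\in A$ of degree $n$. The
Poincar\'e--Birkhoff--Witt symmetrization provides a projection $A\to\fr$ commuting
with $\ad x_0$. Applying it, we may take $\xi\in\fr$.

\emph{Step 3: brackets.} Let $u,v$ be special, and put $\psi_1=-\theta u_1$ and
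$\psi_2=-\theta v_1$. Checking on $x_0$ and $x_1$ shows that
$\theta\rho(u)\theta=-d_{\psi_1}$ and $\theta\rho(v)\theta=-d_{\psi_2}$. Therefore
\[
-\theta[u,v]_1=-d_{\psi_1}\psi_2+d_{\psi_2}\psi_1-[\psi_1,\psi_2]
=\{\psi_1,\psi_2\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Since $\krv_2$ is a Lie algebra \cite{AT}, so is $\e$, by
Proposition~\ref{prop:krv}. Let $\sigma$ exchange $x_0$ and $x_1$. For
$\psi\in\Skew$, a check on the generators gives
$\sigma d_\psi\sigma=d_\psi+\ad\psi$. For $\psi_1,\psi_2\in\Skew$ it follows that
\[
\sigma\{\psi_1,\psi_2\}
=-d_{\psi_2}\psi_1-[\psi_2,\psi_1]+d_{\psi_1}\psi_2+[\psi_1,\psi_2]-[\psi_1,\psi_2]
=-\{\psi_1,\psi_2\}.
\]
Thus $\Skew$ is a Lie algebra. So are $\rc_0=\e\cap\Skew$ and, by \cite{Ra},
$\dmr_0\cap\Skew$. Proposition~\ref{prop:incl} gives the inclusion $L$.

The condition $\psi\in\Vep$ says that the pair
$(-\sigma\theta\psi,-\theta\psi)$, which is the one defining $L_1$, is special. Under
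Proposition~\ref{prop:krv}, the space $\e\cap\Vep$ therefore corresponds to the
elements of $\krv_2^{\ge3}$ fixed by the automorphism
$(u_0,u_1)\mapsto(\sigma u_1,\sigma u_0)$ of the Lie algebra of pairs. Hence
$\e\cap\Vep$ is a Lie algebra, and so are its intersections with $\Skew$ and with
$\dmr_0\cap\Skew$. Finally, $L_1$ is the restriction to $\rc_0\cap\Vep$ of the
inverse of the isomorphism in Proposition~\ref{prop:krv}.
\end{proof}

\end{document}
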